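\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb,esint,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divr}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\title[Divergence-free approximation via Hardy's inequality]{Divergence-free approximation on rough planar sets via Hardy's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Del Nin and Wu proved that, for a large class of bounded open sets $\Omega\subset\R^2$, every divergence-free $W^{m,p}$ vector field vanishing on $\Omega^c$ is a limit of divergence-free fields in $C_c^\infty(\Omega)$. We give a short and elementary proof, based on an explicit formula for the approximating potentials. It uses no trace or extension theorem, no Morse--Sard theorem and no spectral synthesis. For $2<p<\infty$ it applies to every bounded open set, which removes their hypothesis on the boundary. For $1<p\le2$ it applies when $\Omega^c$ is a finite disjoint union of connected or Ahlfors regular closed sets. The same formula handles H\"older spaces.

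\vspace{4pt}
\noindent\textsc{Keywords:} Sobolev spaces, divergence-free, Hardy inequality, Ahlfors regular, Stokes equation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Throughout, $m\ge1$ is an integer and $1<p<\infty$. Let $\Omega$ be an open set. A function $u\in W^{m,p}$ is said to \emph{vanish on $\Omega^c$} if
\begin{equation}\label{eq:vanish}
D^\alpha u=0\quad\text{$C_{m-|\alpha|,p}$-quasi everywhere on $\Omega^c$, for all $|\alpha|\le m-1$}
\end{equation}
(see Section \ref{sec:capacity}). By the spectral synthesis theorem of Hedberg and Wolff \cite{Hedberg,HW}, such a function is a limit of functions in $C_c^\infty(\Omega)$. The theory of viscous fluids leads to the question whether, for a divergence-free vector field, the approximation can be chosen divergence-free as well.

For unbounded domains the answer can be negative, as shown by Heywood \cite{Heywood} and by Ladyzhenskaya and Solonnikov \cite{LS}. For bounded Lipschitz domains it is positive; see \cite[Section~III.4]{Galdi}. In the plane, \v{S}ver\'ak observed that passing to a scalar potential reduces the question to spectral synthesis when $\Omega^c$ has finitely many components (see \cite[Section~2.4]{DW}). Del Nin and Wu \cite{DW} treated complements with infinitely many components. The purpose of this note is to give a simpler proof of their results.

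\subsection{Main results}

\subsubsection*{The Sobolev case}
A compact set $Z\subset\R^2$ is \emph{$d$-regular} if there are $c,C>0$ with
\[
cr^d\le\Haus^d(Z\cap B(z,r))\le Cr^d\qquad\text{for $z\in Z$ and $0<r\le1$.}
\]
Up to changing the constants, the upper bound then holds for all discs, and the lower bound for any bounded range of radii. A single point is $0$-regular.

\begin{theorem}[Approximation in $W^{m,p}$]\label{thm:sobolev}
Let $\Omega\subset\R^2$ be open and bounded. Assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item $2<p<\infty$;
\item $1<p\le2$, and $\Omega^c$ is a finite union of pairwise disjoint closed sets, each connected or $d$-regular for some $d\in[0,2]$ depending on the set.
\end{enumerate}
Then every divergence-free $u\in W^{m,p}(\R^2;\R^2)$ that vanishes on $\Omega^c$ is the $W^{m,p}$ limit of divergence-free fields in $C_c^\infty(\Omega;\R^2)$.
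\end{theorem}

Part (a) contains \cite[Theorem~1.1]{DW}, which assumes in addition that the points of $\Omega^c$ at which other components accumulate form a Lebesgue null set. Part (b) contains \cite[Theorem~1.2 and Corollary~1.3]{DW}, which are stated for $d<2$. As in \cite{DW}, arbitrary bounded open sets are not covered when $p\le2$.

\subsubsection*{The H\"older case}
We write $K_\eps$ for the open $\eps$-neighborhood of $K$, and $|f|_{C^{0,\gamma}(E)}$ for the supremum of $|f(x)-f(y)|/|x-y|^\gamma$ over distinct $x,y\in E$.

\begin{theorem}[Approximation in $C^{m,\gamma}$]\label{thm:holder}
Let $0\le\gamma\le1$, let $K\subset\R^2$ be compact, and let $u\in C_c^{m,\gamma}(\R^2;\R^2)$ be divergence-free, with $D^\alpha u=0$ on $K$ for $|\alpha|\le m$. When $\gamma>0$, assume also that $|\nabla^mu|_{C^{0,\gamma}(K_\eps)}\to0$ as $\eps\to0$. Then $u$ is the $C^{m,\gamma}$ limit of divergence-free fields with compact support in $\R^2\setminus K$. These can be chosen smooth if the mollifications of $u$ converge to $u$ in $C^{m,\gamma}$, in particular if $\gamma=0$.
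\end{theorem}

\begin{remark}
This corresponds to \cite[Theorems~1.5 and~1.6]{DW}. The proviso in the last sentence is not stated there, but it is necessary. Indeed, it holds for every $C^{m,\gamma}$ limit of $C_c^\infty$ fields, and for $\gamma>0$ it fails if $u=\nabla^\perp (x_1)_+^{m+1+\gamma}$ near the origin and $0\notin K$.
\end{remark}

\subsection{Connection to the Stokes operator}
As in \cite[Corollary~1.7]{DW}, approximation gives uniqueness for the Stokes equation.

\begin{corollary}
Let $\Omega$ be as in Theorem \ref{thm:sobolev}(b). If $u\in W_0^{1,2}(\Omega;\R^2)$ is divergence-free and $\int\nabla u:\nabla v=0$ for all divergence-free $v\in C_c^\infty(\Omega;\R^2)$, then $u=0$.
\end{corollary}

Indeed, the zero extension of $u$ satisfies \eqref{eq:vanish}, so we may let $v\to u$ in $W^{1,2}$.

\subsection{The approach and its sources}
Write $u=\nabla^\perp\psi$. We have to approximate $\psi$ by functions that are locally constant near $\Omega^c$. The key idea of Del Nin and Wu, which we keep, is \emph{monotone compression}: since $\psi(\Omega^c)$ is a null set, there is a uniformly small $1$-Lipschitz function $\eta$ such that $\psi-\eta\circ\psi$ is locally constant near $\Omega^c$. However, $\eta\circ\psi$ has only one derivative. To restore regularity they restrict it to $\Omega^c$, estimate it in a trace space \cite{JW,Shvartsman}, extend it back, and finish with spectral synthesis. They obtain $|\psi(\Omega^c)|=0$ from the Sobolev Morse--Sard theorem of \cite{BKK}.

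We stay inside $\Omega$ instead. We sample $\psi-\eta\circ\psi$ at the centers of Whitney discs and join the values by a partition of unity, as in Whitney's extension formula. The result is smooth, and it is still locally constant near the boundary, so spectral synthesis is not needed. Its derivatives are controlled by the quantities in Hardy's inequality, and the same quantities show at once that $\psi(\Omega^c)$ is null. This settles everything except the $d$-regular pieces with $d\le2-p$, near which Hardy's inequality may fail. We remove those beforehand with a logarithmic cutoff.

The auxiliary tools are known, and we include their short proofs. Lemma \ref{lem:hardy} is a form of the pointwise Hardy inequality of Haj\l{}asz \cite{Hajlasz} and Kinnunen and Martio \cite{KM}; see also \cite{Lewis}, and \cite{Lehrback} for the division into thick and thin sets. Estimating the measure of an image by summing \eqref{eq:osc} is a device used in \cite{BKK}. The uniform disconnectedness of regular sets of dimension less than one (see \cite{DS}) and logarithmic cutoffs are classical.

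\subsection{Outline of the paper}
Section \ref{sec:prelim} collects standard facts. Section \ref{sec:main} contains the main construction and the proof of Theorem \ref{thm:holder}. Section \ref{sec:hardy} treats the thick and the thin parts of $\Omega^c$, and Section \ref{sec:proof} deduces Theorem \ref{thm:sobolev}.

\subsection{Notation}
We write $\nabla^\perp=(-\partial_2,\partial_1)$, $|E|$ for Lebesgue measure, and $v_B=\fint_Bv$ for the mean over a disc $B$. The disc $\lambda B$ has the same center as $B$ and $\lambda$ times its radius. The Hardy--Littlewood maximal operator is $M$, and $M_qg:=(M|g|^q)^{1/q}$; the latter is bounded on $L^p$ for $1\le q<p$. Constants in $\lesssim$ and $\sim$ may depend on the exponents and on the fixed sets, but never on scales or running indices.

\section{Preliminary tools}\label{sec:prelim}

\subsection{Potentials and oscillation}
The embedding $W^{2,1}\subset C^0$ on the unit disc \cite[Theorem~4.12]{AF}, Poincar\'e's inequality and scaling give, for every disc $B$ of radius $r$,
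\begin{equation}\label{eq:osc}
\osc_Bf\lesssim\int_B\Big(\frac{|\nabla f|}{r}+|\nabla^2f|\Big),\qquad f\in W^{2,1}(B).
\end{equation}
A compactly supported divergence-free $u\in W^{m,p}(\R^2;\R^2)$ equals $\nabla^\perp\psi$ for a continuous function $\psi$, which is constant outside a large disc. We normalize this constant to zero and call $\psi\in W^{m+1,p}(\R^2)$ the \emph{potential} of $u$.

\subsection{Capacity}\label{sec:capacity}
In \eqref{eq:vanish}, $C_{k,p}$ is the Bessel capacity, and the value of a function $v$ at $z$ is understood as $v^*(z):=\lim_{s\to0}v_{B(z,s)}$. A planar $C_{k,p}$-null set is empty if $kp>2$. If $p\le2$, a $C_{1,p}$-null set is $\Haus^d$-null for every $d>2-p$ \cite[Theorem~2.6.16]{Ziemer}. So \eqref{eq:vanish} has the following consequences, which are all that we use.
\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} If $|\alpha|\le m-1$, $d\in[0,2]$ and $d>2-p$, then $(D^\alpha u)^*=0$ at $\Haus^d$-a.e.\ point of $\Omega^c$. In particular $u=0$ a.e.\ on $\Omega^c$.
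\item\label{V2} If $|\alpha|\le m-2$, the continuous function $D^\alpha u$ is zero everywhere on $\Omega^c$.
\end{enumerate}

\subsection{Whitney discs}
Let $\Omega$ be nonempty, open and bounded, and put $\rho:=\dist(\cdot,\Omega^c)$. There are discs $B_i=B(x_i,r_i)$, $i\ge1$, with $r_i=\rho(x_i)/8$, such that:
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} the discs $\frac34B_i$ cover $\Omega$, $r_i\to0$, and $5r_i\le\rho\le11r_i$ on $3B_i$;
\item\label{W2} each $B_j$ meets a bounded number of discs $B_i$, and for these $r_i\sim r_j$ and $x_i\in3B_j$;
\item\label{W3} there are $\varphi_i\in C_c^\infty(B_i)$ with $\sum_i\varphi_i=1$ in $\Omega$ and $|\nabla^l\varphi_i|\lesssim r_i^{-l}$ for $l\le m+2$.
\end{enumerate}
To obtain them, choose the centers so that the discs $\frac14B_i$ form a maximal disjoint family. If two discs of the form $B(x,\rho(x)/8)$ meet, the ratio of their radii is at most $9/7$. Together with maximality and a comparison of areas, this gives \ref{W1} and \ref{W2}. Normalizing bump functions gives \ref{W3}.

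\section{The main idea: compression on Whitney discs}\label{sec:main}

\begin{proposition}[Approximation under a Hardy condition]\label{prop:main}
Let $\Omega\subset\R^2$ be open and bounded. Let $u\in W^{m,p}(\R^2;\R^2)$ be divergence-free, with $u=0$ a.e.\ on $\Omega^c$ and
\begin{equation}\label{eq:H}
h:=\sum_{n=0}^m\frac{|\nabla^nu|}{\rho^{m-n}}\in L^p(\Omega).
\end{equation}
Then $u$ is the $W^{m,p}$ limit of divergence-free fields in $C_c^\infty(\Omega;\R^2)$.
\end{proposition}

\begin{proof}
Let $\psi$ be the potential of $u$, and extend $h$ by zero. The gradient of a Sobolev function is zero a.e.\ on its zero set, so $\nabla^nu=0$ a.e.\ on $\Omega^c$ for all $n\le m$.

(S1) \textit{Compression.} Consider the compact sets $A_k:=\psi(\{\rho\le1/k\})\subset\R$. The discs of radius $1/k$ centered on $\frac1k\mathbb Z^2$ cover the plane with bounded overlap. Summing \eqref{eq:osc} over those that meet $\{\rho\le1/k\}$, we get
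\[
|A_k|\lesssim\int_{\{\rho\le3/k\}}\big(k|u|+|\nabla u|\big)\lesssim\int_{\{0<\rho\le3/k\}}h\longrightarrow0.
\]
Hence the $1$-Lipschitz functions $\eta_k(t):=\int_0^t\mathbf 1_{A_k}$ tend to zero uniformly. Note that $t-\eta_k(t)$ is constant on every interval contained in $A_k$.

(S2) \textit{The approximating potentials.} Put $c_i:=\psi(x_i)$, and define in $\Omega$
\begin{equation}\label{eq:formula}
\psi_k:=\sum_{i\le k}\varphi_i\,(\psi-c_i)+\sum_{i}\varphi_i\,\big(c_i-\eta_k(c_i)\big).
\end{equation}
Fix $k$. For all but finitely many $j$, the first sum is zero on $B_j$ and $3B_j\subset\{\rho\le1/k\}$. For such $j$, the interval $\psi(3B_j)$ lies in $A_k$, and it contains $c_i$ whenever $B_i$ meets $B_j$. So $\psi_k$ is constant on $B_j$. Thus $u_k:=\nabla^\perp\psi_k$, extended by zero, is a divergence-free $W^{m,p}$ field with compact support in $\Omega$.

(S3) \textit{Convergence.} On $B_j$, the error $e_k:=\psi-\psi_k$ satisfies
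\begin{equation}\label{eq:error}
e_k-\eta_k(c_j)=\sum_{i>k}\varphi_i\,(\psi-c_i)+\sum_i\varphi_i\,\big(\eta_k(c_i)-\eta_k(c_j)\big).
\end{equation}
Only the discs $B_i$ that meet $B_j$ contribute. For fixed $j$ and $k\to\infty$, the first sum is eventually zero, and the second tends to zero uniformly with all its derivatives.

It remains to find a dominating function. On $B_j$, the factors $\psi-c_i$ and $\eta_k(c_i)-\eta_k(c_j)$ are bounded in absolute value by $\osc_{3B_j}\psi$, and \eqref{eq:osc} gives
\[
\osc_{3B_j}\psi\lesssim r_j^{m-1}\int_{3B_j}h\lesssim r_j^{m+1}Mh(x)\qquad\text{for all }x\in B_j.
\]
Also $|\nabla^n\psi|\lesssim r_j^{m+1-n}h$ on $B_j$ for $1\le n\le m+1$. By the Leibniz rule, for $1\le l\le m+1$,
\[
|\nabla^le_k|\lesssim r_j^{-l}\osc_{3B_j}\psi+\sum_{n=1}^lr_j^{n-l}|\nabla^n\psi|\lesssim r_j^{m+1-l}Mh\lesssim Mh\qquad\text{a.e.\ on }B_j.
\]
Since $Mh\in L^p$, dominated convergence shows that $u_k\to u$ in $W^{m,p}$. Mollifying each $u_k$ at a sufficiently small scale completes the proof.
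\end{proof}

The same fields converge in H\"older norms.

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Take an open disc $D\supset K\cup\supp u$ and let $\Omega:=D\setminus K$. Each disc $9B_j$ contains a point of $K\cup\partial D$, where $u,\dots,\nabla^mu$ are zero. Hence $a_j:=|\nabla^mu|_{C^{0,\gamma}(9B_j)}\to0$ (for $\gamma=0$, by uniform continuity), and Taylor's formula gives
\begin{equation}\label{eq:taylor}
|\nabla^nu|\lesssim a_jr_j^{m+\gamma-n}\quad\text{on $9B_j$ for $n\le m$},\qquad\osc_{3B_j}\psi\lesssim a_jr_j^{m+1+\gamma}.
\end{equation}
In particular \eqref{eq:H} holds, and we may define $u_k$ and $e_k$ as above. Consider the rescaled norms
\[
\|f\|_{(j)}:=r_j^{-m-1-\gamma}\|f(x_j+r_j\,\cdot)\|_{C^{m+1,\gamma}(B(0,1))}.
\]
By \eqref{eq:error}, \eqref{eq:taylor} and \ref{W3}, we have $\|e_k-\eta_k(c_j)\|_{(j)}\lesssim a_j$ uniformly in $k$. By (S3), this norm tends to zero as $k\to\infty$ for each $j$. Therefore $\eps_k:=\sup_j\|e_k-\eta_k(c_j)\|_{(j)}\to0$.

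The field $w_k:=u-u_k$ and its derivatives up to order $m$ are zero on $\Omega^c$, and
\[
|\nabla^nw_k|\lesssim\eps_k\rho^{m+\gamma-n}\quad\text{in $\Omega$ for $n\le m$},\qquad|\nabla^mw_k|_{C^{0,\gamma}(B_j)}\lesssim\eps_k.
\]
It follows that $|\nabla^mw_k(x)-\nabla^mw_k(y)|\lesssim\eps_k|x-y|^\gamma$ for $x\in\frac34B_j$ and $y\in\R^2$. Indeed, if $y\in B_j$ this is the second bound. Otherwise $\rho(x)+\rho(y)\lesssim|x-y|$, and the first bound applies. Hence $u_k\to u$ in $C^{m,\gamma}(\R^2)$.

If the mollifications of $u$ converge in $C^{m,\gamma}$, those of $\psi$ converge in $C^{m+1,\gamma}$. Replacing $\psi$ by a sufficiently fine mollification in the finite sum in \eqref{eq:formula}, with the $c_i$ unchanged, then gives smooth approximations.
\end{proof}

\section{Hardy inequalities for thick and thin sets}\label{sec:hardy}

\subsection{Thick sets}
Let $d\in[0,2]$. We call a closed set $F\subset\R^2$ \emph{$d$-thick} if there is a constant $C$ such that, for all $a\in F$ and $0<r\le1$, the set $F\cap\overline B(a,r)$ carries a Borel probability measure $\mu$ with
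\begin{equation}\label{eq:thick}
\mu(B(y,s))\le C(s/r)^d\qquad\text{for all $y\in\R^2$ and $s>0$.}
\end{equation}
Such a measure vanishes on $\Haus^d$-null sets. Up to changing $C$, the range $0<r\le1$ can be replaced by $0<r\le r_0$ for any $r_0\in(0,\infty)$. We need the following examples.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Every closed set is $0$-thick: take the Dirac mass at $a$.
\item\label{T2} A $d$-regular set is $d$-thick: normalize $\Haus^d$ on $F\cap B(a,r)$.
\item\label{T3} A connected closed set with more than one point is $1$-thick. Indeed, if $2r$ is less than its diameter, it meets $\partial B(a,t)$ for every $t\in(0,r)$. Let $z(t)$ be the intersection point with the least polar angle in $[0,2\pi]$ about $a$. This angle is lower semicontinuous in $t$, so $z$ is Borel. The image of $dt/r$ under $z$ satisfies \eqref{eq:thick} with $C=2$.
\item\label{T4} A finite union of $d_i$-thick sets is $(\min_id_i)$-thick.
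\end{enumerate}

\begin{lemma}[Pointwise Hardy inequality]\label{lem:hardy}
Let $F$ be $d$-thick with $d>2-p$, and suppose that $\tau:=\dist(\cdot,F)$ is bounded. Fix $q$ with $\max\{1,2-d\}<q<p$. Let $v\in W^{1,p}(\R^2)$ satisfy $v^*=0$ at $\Haus^d$-a.e.\ point of $F$. If $|\nabla v|\le\tau^ng$ a.e., for an integer $n\ge0$ and a nonnegative $g\in L^p(\R^2)$, then
\[
|v|\lesssim\tau^{n+1}M_qg\qquad\text{a.e.\ in }\R^2.
\]
\end{lemma}

\begin{proof}
Since $v=0$ a.e.\ on $F$, it suffices to consider a Lebesgue point $x\notin F$ of $v$. Let $r:=\tau(x)$ and $B:=B(x,3r)$, so that $|\nabla v|\le(4r)^ng$ on $B$. Let $z\in\overline B(x,2r)$ be a point where $v^*(z)$ exists. Poincar\'e's inequality along the chain $B\supset B(z,r)\supset B(z,r/2)\supset\cdots$ gives
\begin{equation}\label{eq:chain}
|v^*(z)-v_B|\lesssim r^{n+1}\Big(\fint_Bg+\sum_{k\ge0}2^{-k}\fint_{B(z,2^{-k}r)}g\Big).
\end{equation}
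Taking $z=x$, we get $|v(x)-v_B|\lesssim r^{n+1}M_qg(x)$.

To bound $v_B$, let $a\in F$ be a point nearest to $x$, and take $\mu$ as in \eqref{eq:thick}. For $s\le r$, Jensen's inequality and Fubini's theorem give
\[
\int\Big(\fint_{B(z,s)}g\Big)d\mu(z)\le\Big(\frac1{\pi s^2}\int_Bg(y)^q\mu(B(y,s))\,dy\Big)^{1/q}\lesssim\Big(\frac rs\Big)^{(2-d)/q}M_qg(x).
\]
Now integrate \eqref{eq:chain} with respect to $\mu$. Since $v^*=0$ $\mu$-a.e.\ and $(2-d)/q<1$, we obtain $|v_B|\lesssim r^{n+1}M_qg(x)$.
\end{proof}

\subsection{Thin sets}
This subsection is needed only for $p\le2$. Let $Z$ be a nonempty $d$-regular set with $d\le2-p$; in particular $d<1$ and $|Z|=0$. Put $\sigma:=\dist(\cdot,Z)$ and fix a disc $D\supset Z$.

\begin{lemma}[Hardy inequality with logarithmic loss]\label{lem:log}
If $v\in W^{1,p}(\R^2)$ is supported in $D$ and $0<\delta\le\frac12$, then
\[
\Big\|\frac v{\sigma+\delta}\Big\|_{L^p}\lesssim\log(1/\delta)\,\|\nabla v\|_{L^p}.
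\]
\end{lemma}

\begin{proof}
We may assume that $v\in C_c^\infty(D)$. Let $s:=p+d\le2$. The function $t(t+\delta)^{1-s}$ is increasing in $t\ge0$, so
\[
\int_0^r\frac{t\,dt}{(t+\delta)^s}\le\frac{r}{(r+\delta)^{s-1}}\log\Big(1+\frac r\delta\Big).
\]
Integration by parts in polar coordinates about $z\in Z$ therefore gives
\begin{equation}\label{eq:polar}
\int\frac{|v|^p}{(|x-z|+\delta)^s}\,dx\lesssim\log(1/\delta)\int\frac{|v|^{p-1}|\nabla v|}{(|x-z|+\delta)^{s-1}}\,dx.
\end{equation}
For $\beta>d$ and $x\in D$, regularity implies
\[
\int_Z\frac{d\Haus^d(z)}{(|x-z|+\delta)^\beta}\sim(\sigma(x)+\delta)^{d-\beta}.
\]
For the lower bound, use the disc of radius $\sigma(x)+\delta$ about a point of $Z$ nearest to $x$. For the upper bound, sum over dyadic annuli about $x$. Integrating \eqref{eq:polar} over $Z$, and taking $\beta=s$ and $\beta=s-1$, we get
\[
\int\frac{|v|^p}{(\sigma+\delta)^p}\lesssim\log(1/\delta)\int\frac{|v|^{p-1}}{(\sigma+\delta)^{p-1}}|\nabla v|.
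\]
H\"older's inequality concludes the proof.
\end{proof}

\begin{proposition}[Removing a thin set]\label{prop:thin}
Let $\psi\in W^{m+1,p}(\R^2)$ be supported in $D$, with $D^\alpha\psi=0$ on $Z$ for $1\le|\alpha|\le m-1$. For every $\eps>0$ there is a function $f$ supported in $\{\sigma<\eps\}$ such that $\|f\|_{W^{m+1,p}}<\eps$ and $\nabla f=\nabla\psi$ in a neighborhood of $Z$.
\end{proposition}

\begin{proof}
In the first two steps, $k\ge1$ is fixed and $\delta:=2^{-k}$.

(S1) \textit{The components of $\{\sigma<\delta\}$ are small.} Each component $U$ contains a disc $B(a_U,\delta)$ with $a_U\in Z$. Suppose that $U$ contains a point at distance at least $4n\delta$ from $a_U$. By connectedness, there are $z_0,\dots,z_n\in Z$ with $\big||z_i-a_U|-4i\delta\big|<\delta$. The discs $B(z_i,\delta)$ are disjoint and lie in $B(a_U,4(n+1)\delta)$, so regularity gives $(n+1)\delta^d\lesssim(n+1)^d\delta^d$. As $d<1$, this bounds $n$. Hence $U\subset B_U:=B(a_U,\Lambda\delta)$, with $\Lambda$ depending only on $Z$. The centers $a_U$ are $\delta$-separated, so the discs $B_U$ are finite in number and have bounded overlap.

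(S2) \textit{Cutoff at one scale.} Choose $\chi_k\in C_c^\infty(\{\sigma<\delta\})$ with $\chi_k=1$ on $\{\sigma<\delta/2\}$ and $|\nabla^l\chi_k|\lesssim\delta^{-l}$ for $0\le l\le m+1$. Set $f_k:=\chi_k(\psi-\psi(a_U))$ on each $U$, and $f_k:=0$ elsewhere. Then $\nabla f_k=\nabla\psi$ near $Z$, and
\[
\nabla^{m+1}f_k=\chi_k\nabla^{m+1}\psi+R_k,\qquad R_k=0\ \text{ outside }\{2^{-k-1}\le\sigma<2^{-k}\}.
\]
Fix $U$ and let $b_l:=\delta^l\|\nabla^l(\psi-\psi(a_U))\|_{L^p(B_U)}$. For $0\le l\le m-1$ the function $\nabla^l(\psi-\psi(a_U))$ is zero at $a_U$, so \eqref{eq:osc} and H\"older's inequality give $b_l\lesssim b_{l+1}+b_{l+2}$. By the Leibniz rule and downward induction on $l$,
\[
\|R_k\|_{L^p(U)}\lesssim\delta^{-m-1}(b_0+\dots+b_m)\lesssim\delta^{-m-1}(b_m+b_{m+1}).
\]
Summing the $p$-th powers over $U$, we obtain
\begin{equation}\label{eq:Rk}
\|R_k\|_{L^p}^p\lesssim2^{kp}\int_{\{\sigma<\Lambda2^{-k}\}}|\nabla^m\psi|^p+\|\nabla^{m+1}\psi\|_{L^p}^p.
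\end{equation}

(S3) \textit{Averaging over scales.} Let $g_N:=\frac1N\sum_{k=N+1}^{2N}f_k$. At each point at most one $R_k$ is nonzero. Summing the geometric series in \eqref{eq:Rk} and applying Lemma \ref{lem:log} to the components of $\nabla^m\psi$, we find
\[
\Big\|\sum_{k=N+1}^{2N}R_k\Big\|_{L^p}^p\lesssim\int\frac{|\nabla^m\psi|^p}{(\sigma+4^{-N})^p}+N\|\nabla^{m+1}\psi\|_{L^p}^p\lesssim N^p\|\nabla^{m+1}\psi\|_{L^p}^p.
\]
Thus $\nabla^{m+1}g_N$ is bounded in $L^p$. Since $g_N$ is supported in $\{\sigma<2^{-N}\}$, Poincar\'e's inequality shows that $g_N$ is bounded in $W^{m+1,p}$. Every weak limit point is zero outside the null set $Z$, so $g_N\rightharpoonup0$. By Mazur's lemma, some finite convex combination $f$ of the $g_N$ with $2^{-N}<\eps$ has norm less than $\eps$. It is also a finite convex combination of the $f_k$, so $\nabla f=\nabla\psi$ near $Z$.
\end{proof}

\section{Proof of the main approximation theorem}\label{sec:proof}

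\begin{proof}[Proof of Theorem \ref{thm:sobolev}]
We reduce to Proposition \ref{prop:main} in three steps.

(S1) \textit{Decomposition.} We write $\Omega^c$ as a disjoint union of closed sets $F,Z_1,\dots,Z_I$, with $I\ge0$, where $F$ is $d$-thick for some $d>2-p$ and each $Z_i$ is $d_i$-regular with $d_i\le2-p$. In case (a), take $F=\Omega^c$ and use \ref{T1}. In case (b), let the $Z_i$ be the regular pieces of dimension at most $2-p$, including those that are single points. The union $F$ of the other pieces is thick as required, by \ref{T2}--\ref{T4} and because $1>2-p$. In both cases $F^c$ is bounded, and hence so is $\tau=\dist(\cdot,F)$.

(S2) \textit{The thin part.} By \ref{V1}, $u$ has compact support; let $\psi$ be its potential. By \ref{V2}, Proposition \ref{prop:thin} applies to $\psi$ and each $Z_i$. It yields functions $f_i$ of arbitrarily small norm, whose supports are disjoint from each other and from $F$. The divergence-free field $u-\sum_i\nabla^\perp f_i$ equals $u$ near $F$, is zero near each $Z_i$, and is arbitrarily close to $u$ in $W^{m,p}$. We may therefore assume that $u=0$ on an open set $V\supset\bigcup_iZ_i$.

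(S3) \textit{The thick part.} Let $g_0:=|\nabla^mu|$ and $g_{n+1}:=M_qg_n$, with $q$ as in Lemma \ref{lem:hardy}. All these functions belong to $L^p$. By \ref{V1}, we can apply that lemma successively to the components of $\nabla^{m-1}u,\dots,\nabla u,u$. This gives
\[
|\nabla^{m-n}u|\lesssim\tau^ng_n\qquad\text{a.e., for }0\le n\le m.
\]
Outside $V$ we have $\tau\lesssim\rho$, because $\tau$ is bounded and the distance to $\bigcup_iZ_i$ is bounded below. Inside $V$ we have $u=0$. Hence \eqref{eq:H} holds, and Proposition \ref{prop:main} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} R.~A. Adams and J.~J.~F. Fournier. \emph{Sobolev Spaces}, 2nd edition. Academic Press, 2003.

\bibitem{BKK} J.~Bourgain, M.~V. Korobkov and J.~Kristensen. On the Morse--Sard property and level sets of Sobolev and BV functions. \emph{Rev. Mat. Iberoam.} 29 (2013), 1--23.

\bibitem{DS} G.~David and S.~Semmes. \emph{Fractured Fractals and Broken Dreams}. Oxford University Press, 1997.

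\bibitem{DW} G.~Del Nin and B.~Wu. Approximation of divergence-free vector fields vanishing on rough planar sets. arXiv:2409.09880, 2024.

\bibitem{Galdi} G.~P. Galdi. \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd edition. Springer, 2011.

\bibitem{Hajlasz} P.~Haj\l{}asz. Pointwise Hardy inequalities. \emph{Proc. Amer. Math. Soc.} 127 (1999), 417--423.

\bibitem{Hedberg} L.~I. Hedberg. Spectral synthesis in Sobolev spaces, and uniqueness of solutions of the Dirichlet problem. \emph{Acta Math.} 147 (1981), 237--264.

\bibitem{HW} L.~I. Hedberg and T.~H. Wolff. Thin sets in nonlinear potential theory. \emph{Ann. Inst. Fourier} 33 (1983), no.~4, 161--187.

\bibitem{Heywood} J.~G. Heywood. On uniqueness questions in the theory of viscous flow. \emph{Acta Math.} 136 (1976), 61--102.

\bibitem{JW} A.~Jonsson and H.~Wallin. \emph{Function Spaces on Subsets of $\R^n$}. Math. Rep. 2, Harwood, 1984.

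\bibitem{KM} J.~Kinnunen and O.~Martio. Hardy's inequalities for Sobolev functions. \emph{Math. Res. Lett.} 4 (1997), 489--500.

\bibitem{LS} O.~A. Ladyzhenskaya and V.~A. Solonnikov. Some problems of vector analysis and generalized formulations of boundary value problems for the Navier--Stokes equations. \emph{Zap. Nauchn. Sem. LOMI} 59 (1976), 81--116.

\bibitem{Lehrback} J.~Lehrb\"ack. Hardy inequalities and Assouad dimensions. arXiv:1402.6134, 2014.

\bibitem{Lewis} J.~L. Lewis. Uniformly fat sets. \emph{Trans. Amer. Math. Soc.} 308 (1988), 177--196.

\bibitem{Shvartsman} P.~Shvartsman. Whitney-type extension theorems for jets generated by Sobolev functions. \emph{Adv. Math.} 313 (2017), 379--469.

\bibitem{Ziemer} W.~P. Ziemer. \emph{Weakly Differentiable Functions}. Springer, 1989.

\end{thebibliography}

\end{document}
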